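\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=(\arabic*), ref=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
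\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\VarTan}{VarTan}

\begin{document}
\title[Dynamical instability and non-minimizing cones]{Dynamical instability of minimal surfaces with non-minimizing tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_0\subset\R^{n+1}$ be a singular hypersurface which is stationary as a multiplicity-one varifold. We construct a non-trivial Brakke flow with fixed boundary starting from $\Gamma_0$ whenever, at one point, all tangent cones are close to a given stationary cone that does not have multiplicity one. The cone need not be close to a plane. If $\Gamma_0$ separates only two phases, the same conclusion holds for every cone that is not area-minimizing, and for no other cone. In this class, this determines which cones force dynamical instability, as asked by Stuvard and Tonegawa. Near planes, we remove the density bound from a recent theorem of Motegi and allow the plane to vary with the scale.
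\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow (MCF) moves a hypersurface with normal velocity equal to its mean curvature, so its equilibria are the minimal hypersurfaces. Brakke's weak formulation \cite{Bra78} in terms of varifolds admits singular initial data, at the cost of uniqueness. Uniqueness can fail even at an equilibrium: two crossing lines may stay at rest, or may split at the crossing into two curves that move apart.

Let $\Gamma_0$ be a closed countably $n$-rectifiable set which is stationary with multiplicity one and divides a strictly convex domain in $\R^{n+1}$ into $N\ge2$ open sets, called phases. Stuvard and Tonegawa \cite{ST25} call $\Gamma_0$ \emph{dynamically unstable} if some Brakke flow with fixed boundary starts continuously from it and has smaller mass at every positive time. They asked which singularities force this behaviour. They proved that a point does so if the blow-ups there converge to a plane of multiplicity at least two faster than $(\log(1/r))^{-1/2}$. Motegi \cite{Mot26} removed the rate: it suffices that the density lie in $(1,\Theta_0]$ and that the scale-invariant $L^2$ distance from one fixed plane be eventually below a constant $\mu_0(n,\Theta_0)$. Both results concern nearly flat singularities.

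Here we treat arbitrary cones. By an area-minimizing cone we always mean the boundary of a perimeter-minimizing cone, taken with multiplicity one.

\begin{theorem}\label{thm:intro}
Let $\C$ be a stationary integral $n$-dimensional cone in $\R^{n+1}$. Suppose that either
\begin{enumerate}
\item $\C$ does not have multiplicity one, or
\item $N=2$ and $\C$ is not area-minimizing.
\end{enumerate}
Then $\Gamma_0$ is dynamically unstable as soon as, at one of its points, all tangent cones are sufficiently close to $\C$. Conversely, the part of an area-minimizing cone in the unit ball is dynamically stable.
\end{theorem}

Theorem~\ref{thm:main} is the precise version. For two phases, it identifies exactly the cones that force instability. The singularity need not be isolated, the tangent cone need not be unique, and no rate of convergence is required. Part (1) applies, for instance, to a doubled triple junction, and to any stationary union of half-planes in which one half-plane is repeated, whatever the angles. Part (2) applies to two sheets crossing at any angle, and to cylinders over the cone on the Clifford torus.

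In two situations we need no single reference cone. First, for any $N$, Motegi's theorem holds with $\mu_0$ depending only on $n$, with no upper bound on the density, and with a different plane at each scale (Theorem~\ref{thm:flat}). Second, if $N=2$ and $n\le6$, every singular point of density less than two forces instability (Theorem~\ref{thm:drift}). Consequently, for $N=2$ and $n\le 6$, a dynamically stable $\Gamma_0$ is smooth near every point where the tangent cone is unique or the density is less than two.

That a non-minimizing minimal cone evolves non-uniquely is stated in Ilmanen's lectures \cite{Ilm95}. Self-expanders asymptotic to such cones were constructed by Ding \cite{Din20} for regular cones and by Wang \cite{Wan24} for singular ones. These results concern the cone itself. For $2\le n\le6$, Chodosh, Daniels-Holgate and Schulze \cite{CDHS24} proved that a hypersurface with an isolated singularity modelled on a smooth cone fattens instantly if and only if the cone does. Part (2) uses the stationarity of $\Gamma_0$ to dispense with all such regularity assumptions.

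Two cases remain open. For $N\ge3$ we do not treat general non-minimizing cones of multiplicity one, such as five half-planes at equal angles. Also, outside Theorems~\ref{thm:flat} and~\ref{thm:drift}, we do not treat points whose tangent cones are far from one another. In particular, we do not show that a single flat tangent cone of higher multiplicity suffices.

We now describe the proofs. As in \cite{ST25}, we perturb $\Gamma_0$, run the flow of \cite{ST21}, and show that the effect of the perturbation survives in the limit. For (1) we open a hole, that is, a region with at most one sheet, in a multiple sheet. Holes in nearly flat flows expand \cite[6.5]{Bra78}, and we borrow from \cite{Mot26} the use of integrality to restore the density bound after each step. The new point is to place the hole away from the vertex and move it outwards along a ray of $\C$. It travels fast enough to stay ahead of any disturbance coming from the rest of the cone. For (2) we construct flows which never enter one of the two phases. A compact subset of that phase can then serve as an obstacle for the expander functional used in \cite{Ilm95,Din20,Wan24}. The solution of the obstacle problem is a compact self-expanding barrier, and it is insensitive to the fine structure of $\Gamma_0$.

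Section~\ref{sec:prelim} collects background, and Section~\ref{sec:main} states the results. Section~\ref{sec:approx} constructs the approximating flows. Sections~\ref{sec:holes}, \ref{sec:comparison} and~\ref{sec:barriers} contain the expanding holes lemma, the comparison principles and the barriers. The proofs are completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $U_r(x)$ for the open ball in $\R^{n+1}$, $U_r=U_r(0)$, and $\omega_n$ for the volume of the unit $n$-ball. An $n$-plane $S$ is identified with the orthogonal projection onto it, and $S\cdot A$ is the trace of the matrix $A$ over $S$.

The perimeter measure of a set $F$ is $P(F;\cdot)$. We use the standard theory of perimeter and its minimizers \cite{Mag12}, including
\begin{equation}\label{eq:submod}
P(F\cup H)+P(F\cap H)\le P(F)+P(H).
\end{equation}
Sets that agree outside a compact set are compared in a ball containing it. As in \cite{HI01}, $F$ is \emph{outward minimizing} if no compactly supported enlargement has smaller perimeter. This property passes to $L^1_{\rm loc}$ limits and, by \eqref{eq:submod}, to finite intersections. Comparison with $F\cup U_r(x)$ gives uniform local perimeter bounds. With the isoperimetric inequality it also gives
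\begin{equation}\label{eq:density}
\leb^{n+1}(U_r(x)\setminus F)\ge c(n)r^{n+1}\quad\text{for all }r>0,
\end{equation}
unless the left-hand side vanishes for some $r>0$. The same facts hold locally for perimeter with a smooth positive weight.

\subsection{Varifolds}
We refer to \cite{All72,Sim83}. For an $n$-varifold $V$, we denote by $\wt V$ its weight, by $h$ its generalized mean curvature, by $\Theta(V,x)$ its density, and by $\VarTan(V,x)$ the set of its tangent cones at $x$. An integral varifold \emph{has multiplicity one} if its density is $1$ almost everywhere. We use the following facts, of which the first three concern stationary integral varifolds.
\begin{enumerate}[label=(V\arabic*),ref=(V\arabic*)]
\item\label{V1} On the support, $\wt V(U_r(x))\ge\Theta(V,x)\omega_nr^n\ge\omega_nr^n$. Hence varifold convergence implies local Hausdorff convergence of the supports.
\item\label{V2} There is $\eta=\eta(n)\in(0,1/2]$ such that points of the support with density at most $1+\eta$ are regular and have density $1$. Near such a point of a limit varifold, the convergence is smooth and single-sheeted (Allard).
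\item\label{V3} A cone supported in a closed half-space is supported in the boundary plane.
\item\label{V4} If an integral varifold has generalized mean curvature and is supported in a connected smooth minimal hypersurface, then its multiplicity is constant and $h=0$. Indeed, $h$ is normal by \cite[5.8]{Bra78}, so tangential first variations vanish.
\end{enumerate}
We also need a theorem of Brena, De Lellis and Franceschini. We apply it only to cones, for which the case $n=1$ is trivial.

\begin{theorem}[{\cite[Theorem~1.3]{BDF25}}]\label{thm:BDF}
Let $V$ be a stationary integral $n$-varifold in $\R^{n+1}$. For $\wt V$-almost every $y$ there is a smooth hypersurface $M$ through $y$ such that $\int_{U_r(y)}\dist(x,M)^2\,d\wt V=o(r^m)$ for every $m$.
\end{theorem}

\subsection{Brakke flows}
A family $\{V_t\}_{t\in I}$ of $n$-varifolds in an open set $U$ is a \emph{Brakke flow} if $V_t$ is integral and has generalized mean curvature for almost every $t$, the masses are locally bounded, $h$ is locally square integrable in space-time, and
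\[
\wt{V_t}(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\bigl(-\phi\abs h^2+\nabla\phi\cdot h+\partial_t\phi\bigr)\,d\wt{V_t}\,dt
\]
for all $t_1<t_2$ in $I$ and all non-negative $\phi\in C^1_c(U\times I)$. A sequence of Brakke flows with locally uniformly bounded masses has a subsequence whose weights converge at every time to those of a Brakke flow, and $\iint\abs h^2$ is lower semicontinuous along it \cite{Ilm94,Ton19}.

The \emph{track} $X$ of the flow is the closure in $\R^{n+1}\times I$ of $\bigcup_t\spt\wt{V_t}\times\{t\}$, and $X(t)$ is its slice at time $t$. If $\phi$ is $C^2$, Brakke's inequality gives
\begin{equation}\label{eq:brakke}
\wt{V_t}(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\partial_t\phi-S\cdot\nabla^2\phi)\,dV_t(x,S)\,dt.
\end{equation}
By inserting a cut-off, we see that it suffices for $X\cap\spt\phi$ to be compact in $U\times I$. We shall take $\phi=g_+^p$ with $p\ge3$, for which
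\begin{equation}\label{eq:power}
\partial_t\phi-S\cdot\nabla^2\phi=pg_+^{p-1}(\partial_tg-S\cdot\nabla^2g)-p(p-1)g_+^{p-2}\abs{S\nabla g}^2.
\end{equation}
The choice $g=r^2-\abs{x-y}^2-2n(t-s)$ gives the usual \emph{sphere comparison}: if $U_r(y)\subset U$ misses $\spt\wt{V_s}$, then $U_{\sqrt{r^2-2n(t-s)}}(y)$ misses $\spt\wt{V_t}$ for $s\le t<s+r^2/(2n)$.

\begin{definition}\label{def:fixed}
Let $U$ be bounded and strictly convex, let $\Gamma\subset U$ be relatively closed, and put $\partial\Gamma=\clos\Gamma\setminus U$. A Brakke flow $\{V_t\}_{t\ge0}$ in $U$ is a \emph{flow from $\Gamma$ with fixed boundary} if $\wt{V_0}=\haus^n\lfloor_\Gamma$ and, for all $t$,
\[
\clos(\spt\wt{V_t})\setminus U=\partial\Gamma,\qquad\spt\wt{V_t}\subset\conv(\clos\Gamma).
\]
\end{definition}

The convex hull condition is not part of the definition in \cite{ST25,Mot26}, but the flows of \cite{ST21} satisfy it. Including it strengthens our instability statements. In our stability statement it prevents new surfaces from entering through $\partial U$, since strict convexity then gives $X(t)\cap\partial U=\partial\Gamma$.

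\section{Main results}\label{sec:main}

Our standing hypotheses are those of \cite{ST25,Mot26}.

\begin{assumption}\label{asm}
Let $N\ge2$. The data $U$, $\Gamma_0$, $\{E_{0,i}\}_{i=1}^N$ satisfy the following.
\begin{enumerate}
\item\label{A1} $U\subset\R^{n+1}$ is a bounded strictly convex domain of class $C^2$.
\item $\Gamma_0\subset U$ is relatively closed and countably $n$-rectifiable, and $\haus^n(\Gamma_0)<\infty$.
\item The $E_{0,i}$ are disjoint non-empty open sets with union $U\setminus\Gamma_0$.
\item\label{A4} $\partial\Gamma_0\ne\emptyset$, and each point of $\partial\Gamma_0$ lies in the closure of $\clos E_{0,i}\setminus(U\cup\partial\Gamma_0)$ for at least two indices $i$.
\item\label{A5} The reduced boundaries of the $E_{0,i}$ cover $\haus^n$-almost all of $\Gamma_0$.
\item The multiplicity-one varifold $V_0$ of $\Gamma_0$ is stationary, and $0\in\Gamma_0=\spt\wt{V_0}$.
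\end{enumerate}
\end{assumption}

We call $\Gamma_0$ \emph{dynamically unstable} if there is a flow $\{V_t\}_{t\geq0}$ from $\Gamma_0$ with fixed boundary such that $\lim_{t\searrow0}\wt{V_t}=\wt{V_0}$ and $\wt{V_t}(U)<\wt{V_0}(U)$ for all $t>0$. Otherwise it is \emph{dynamically stable}. The set of stationary integral cones carries the topology of varifold convergence.

\begin{theorem}\label{thm:main}
Let $\C$ be a stationary integral $n$-dimensional cone in $\R^{n+1}$.
\begin{enumerate}
\item\label{M1} If $\C$ does not have multiplicity one, then it has a neighbourhood $\mathcal N$ such that every $\Gamma_0$ satisfying Assumption~\ref{asm} and $\VarTan(V_0,0)\subset\mathcal N$ is dynamically unstable.
\item\label{M2} If $\C$ is not area-minimizing, the same conclusion holds among the $\Gamma_0$ with $N=2$.
\item\label{M3} If $\C$ is area-minimizing, then $\Gamma_0=\spt\wt\C\cap U_1$ and its two sides satisfy Assumption~\ref{asm} with $U=U_1$ and $N=2$. Every flow from $\Gamma_0$ with fixed boundary has constant weight.
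\end{enumerate}
\end{theorem}

The next result contains the main theorem of \cite{Mot26}.

\begin{theorem}\label{thm:flat}
There is $\mu_0=\mu_0(n)>0$ such that $\Gamma_0$ is dynamically unstable if Assumption~\ref{asm} holds, $\Theta(V_0,0)>1$, and
\[
\limsup_{R\to0}\ \inf_T\ R^{-n-2}\int_{U_R}\abs{T^\perp x}^2\,d\wt{V_0}\le\mu_0^2,
\]
where $T$ ranges over the $n$-planes through the origin.
\end{theorem}

The \emph{iterated tangent cones} at a point are the tangent cones there, the tangent cones to these at any of their points, and so on.

\begin{theorem}\label{thm:drift}
Let Assumption~\ref{asm} hold with $N=2$ and $n\le6$. If $0$ is a singular point and all iterated tangent cones at $0$ have multiplicity one, then $\Gamma_0$ is dynamically unstable.
\end{theorem}

If the density is less than two, all iterated tangent cones have multiplicity one. For $n\le6$, area-minimizing cones are planes \cite{Sms68}. Theorems~\ref{thm:main} and~\ref{thm:drift} therefore give the following.

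\begin{corollary}
Let $N=2$ and let $\Gamma_0$ be dynamically stable. Wherever the tangent cone is unique, it is area-minimizing. If $n\le6$, any singular point has density at least two and more than one tangent cone.
\end{corollary}

\section{Hole nucleation and limit flows}\label{sec:approx}

All our flows are limits of the following ones.

\begin{proposition}[{\cite[Theorems~2.2 and~2.3]{ST21}}]\label{prop:existence}
Let $U,\Gamma,\{E_i\}$ satisfy Assumption~\ref{asm}\ref{A1}--\ref{A4}. There are a flow $\{V_t\}$ from $\Gamma$ with fixed boundary and disjoint open sets $E_i(t)\subset U$, with $E_i(0)=E_i$, such that for all $t\ge0$:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{Ea} $\wt{V_t}(U)+\int_0^t\!\int\abs h^2\le\haus^n(\Gamma)$ and $\frac12\sum_iP(E_i(t);\cdot)\le\wt{V_t}$ in $U$;
\item\label{Eb} each $E_i(t)$ is continuous in $t$ in the $L^1$ topology, and $U\setminus\bigcup_iE_i(t)\subset X(t)$ if $t>0$;
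\item\label{Ec} $E_i(t)$ and $E_i$ agree outside $\conv(\clos\Gamma)$.
\end{enumerate}
\end{proposition}

Fix data satisfying Assumption~\ref{asm}. We call $(U^j,\Gamma^j,\{E^j_i\})$ an \emph{approximating sequence} if each member satisfies \ref{A1}--\ref{A4}, the domains $U^j\subset U$ increase to $U$, every compact subset of $E_{0,i}$ lies in $E_i^j$ for large $j$, and
\[
\sup_{\Gamma^j}\dist(\cdot,\Gamma_0)\to0,\qquad\limsup_{j\to\infty}\haus^n(\Gamma^j)\le\haus^n(\Gamma_0).
\]
We denote by $V^j_t$ the flows given by Proposition~\ref{prop:existence}, and by $X^j$ their tracks.

\begin{proposition}\label{prop:criterion}
Suppose that for every $s>0$ there are an open ball $B\subset\subset U$ and times $t_j\in[0,s]$ such that $\limsup_j\wt{V^j_{t_j}}(B)<\wt{V_0}(B)$. Then $\Gamma_0$ is dynamically unstable.
\end{proposition}

\begin{proof}
Put $K=\conv(\clos\Gamma_0)$. A subsequence converges to a Brakke flow $\{W_t\}$ in $U$ which is supported in $K$ and satisfies
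\begin{equation}\label{eq:energy}
\wt{W_t}(U)+\int_0^t\!\!\int\abs h^2\le\haus^n(\Gamma_0).
\end{equation}
Fix $t\ge0$. By \ref{Ea}, along a further subsequence the sets $E^j_i(t)$ converge in $L^1_{\rm loc}$ to disjoint sets $F_i(t)$ with $\frac12\sum_iP(F_i(t);\cdot)\le\wt{W_t}$. By \ref{Eb}, a ball which $X^j$ does not meet up to time $t$ stays in its initial phase. Sphere comparison and \ref{Ec} therefore give, up to null sets,
\begin{equation}\label{eq:phases}
F_i(t)\supset\{x\in E_{0,i}:\dist(x,\partial E_{0,i})>\sqrt{2nt}\}\cup(E_{0,i}\setminus K).
\end{equation}
Thus $F_i(0)=E_{0,i}$, and $F_i(t)\to E_{0,i}$ in $L^1$ as $t\to0$. Assumption~\ref{asm}\ref{A5} says that $\frac12\sum_iP(E_{0,i};\cdot)=\wt{V_0}$. Lower semicontinuity and \eqref{eq:energy} now yield $\wt{W_0}=\lim_{t\searrow0}\wt{W_t}=\wt{V_0}$.

By strict convexity, $K\cap\partial U=\partial\Gamma_0$. If $x\in\partial\Gamma_0$ and $r>0$, then by \ref{A4} and \eqref{eq:phases} two of the $F_i(t)$ have positive measure in the connected set $U\cap U_r(x)$. Hence $\wt{W_t}(U\cap U_r(x))>0$. So $\{W_t\}$ has fixed boundary.

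Suppose that $\wt{W_{2s}}(U)\ge\wt{V_0}(U)$ for some $s>0$. By \eqref{eq:energy}, $h=0$ for almost every $t<2s$. Brakke's inequality then gives $\wt{W_{2s}}\le\wt{W_t}\le\wt{V_0}$ as measures, so $\wt{W_t}=\wt{V_0}$ for $t\le2s$. Take $B$ and $t_j$ as in the hypothesis, and assume that $t_j\to t_*$. For $\phi\in C^2_c(B;[0,1])$, \eqref{eq:brakke} shows that $\wt{V^j_t}(\phi)-Ct$ is non-increasing, with $C$ independent of $j$. Therefore
\[
\liminf_j\wt{V^j_{t_j}}(B)\ge\wt{V_0}(\phi)-C(t-t_*)\quad\text{for }t_*<t\le2s.
\]
Letting $t\searrow t_*$ and then $\phi\nearrow1$ contradicts the hypothesis.
\end{proof}

We use two kinds of approximating sequence. The first is a simple variant of the hole nucleation in \cite[Lemma~4.1]{ST25}.

\begin{lemma}\label{lem:nucleation}
Let $0<a<r$ and $U_{3r}(y)\subset\subset U$. Suppose that $\abs{T^\perp(x-y)}<a$ on $\Gamma_0\cap U_{3r}(y)$ for a plane $T$, and put
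\[
Z=\{x:\abs{T(x-y)}<2r,\ \abs{T^\perp(x-y)}<a\}.
\]
Then the phases can be changed within $\clos Z$ so that the new interface $\Gamma^Z$ satisfies
\[
\Gamma^Z\subset\Gamma_0\cup\partial Z,\qquad\haus^n(\Gamma^Z\cap U_r(y))\le\omega_nr^n.
\]
If such cylinders $Z_j$ shrink to the origin, the modified data with $U^j=U$ form an approximating sequence for large $j$.
\end{lemma}

\begin{proof}
One flat face of $Z$ lies in a single phase $E_{0,i_0}$. Replace $E_{0,i_0}$ by $E_{0,i_0}\cup Z$, replace each other $E_{0,i}$ by $E_{0,i}\setminus\clos Z$, and let $\Gamma^Z$ be the complement in $U$ of the new phases. Then $\Gamma^Z\cap U_r(y)$ lies in the other flat face. The last assertion holds because $\haus^n(\partial Z_j)\to0$ and nothing changes near $\partial U$.
\end{proof}

The second kind pushes $\Gamma_0$ slightly to one side. Note that $\haus^n$-almost every point of $\Gamma_0$ is regular, by \ref{V2}. If $N=2$, Assumption~\ref{asm}\ref{A5} shows that different phases lie on the two sides of each regular point. In particular, $\Gamma_0\subset\clos E_{0,1}$.

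\begin{lemma}\label{lem:outer}
Let $N=2$, $d=\dist(\cdot,E_{0,1})$ and $U^j=(1-1/j)U$. There are numbers $0<s_j<\dist(U^j,\partial U)$ such that, for large $j$, the sets
\[
\Gamma^j=U^j\cap\{d=s_j\},\qquad E^j_1=U^j\cap\{d<s_j\},\qquad E^j_2=U^j\cap\{d>s_j\}
\]
form an approximating sequence.
\end{lemma}

\begin{proof}
Fix $j$. We claim that
\[
\limsup_{s\to0}s^{-1}\leb^{n+1}(U^j\cap\{0<d<s\})\le\haus^n(\Gamma_0).
\]
For small $s$, the points in question have their nearest points in a fixed compact part of $\Gamma_0$. Cover the singular set of this part by open sets $G'\subset\subset G\subset\subset U$ with $\haus^n(\Gamma_0\cap G)<\eps$. The points with a nearest point outside $G'$ lie on one-sided normal segments over a compact regular piece, and fill a volume at most $s(\haus^n(\Gamma_0)+o(1))$. By Vitali's covering lemma and \ref{V1}, the others fill a volume at most $C(n)\eps s$. This proves the claim.

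By the coarea formula, there is a set of positive measure of arbitrarily small levels $s$ for which $U^j\cap\{d=s\}$ is rectifiable and has measure at most $\haus^n(\Gamma_0)+1/j$. The function $d|_{\partial U^j}$ has only countably many local extreme values, and we choose for $s_j$ a small such level which is not one of them.

Each point of $\partial U^j\cap\{d=s_j\}$ is then a limit of points of $\partial U^j$ with $d<s_j$, and of points with $d>s_j$. By convexity it lies in $\partial\Gamma^j$. Such a point exists, because for large $j$ the connected set $\partial U^j$ meets both phases, by \ref{A4}. This proves \ref{A4} for the new data. The other requirements are immediate.
\end{proof}

\section{An expanding holes lemma}\label{sec:holes}

The following version of Brakke's lemma assumes nothing about the mass outside the hole, and allows the centre to move. The constant $\eta$ is that of \ref{V2}.

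\begin{lemma}\label{lem:holes}
There is $\mu_1=\mu_1(n)\in(0,1)$ with the following property. Let $\{V_t\}_{s\le t\le s+r^2}$ be a Brakke flow in $U_{6r}(y)$, supported in $\{\abs{T^\perp(x-y)}\le\mu_1r\}$ for a plane $T$. If $\wt{V_s}(U_r(y))\le\frac32\omega_nr^n$, then
\[
\wt{V_{s+r^2}}(U_{\tilde r}(\tilde y))\le(1+\eta)\omega_n\tilde r^n\quad\text{whenever }\abs{\tilde y-y}\le r\text{ and }r\le\tilde r\le2r.
\]
\end{lemma}

\begin{proof}
Normalize $y=0$, $r=1$, $s=0$, and let $e$ be a unit normal to $T$. Put
\[
\rho_0=(4/5)^{1/n},\qquad R(t)^2=\rho_0^2+16t,\qquad b=4n+32.
\]

\emph{Step 1: a mass bound.} Suppose that the flow lies in the slab $\abs{T^\perp x}\le\mu$, where $(b+1)\mu^2<1-\rho_0^2$ and $2b\mu\le1/4$. Let
\[
g=R(t)^2-\abs{Tx}^2+b\abs{T^\perp x}^2,\qquad\phi=g_+^4.
\]
In the slab, $g\ge0$ implies $\abs x^2<1+16t$, so $\phi$ is admissible in \eqref{eq:brakke}. Moreover, $\wt{V_0}(\phi(\cdot,0))\le\frac32\omega_n$.

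For a plane $S$, put $\sigma=\abs{Se}^2$. Then
\[
\partial_tg-S\cdot\nabla^2g=16+2(n-\sigma)-2b\sigma\le b/2-2b\sigma.
\]
If $\sigma\ge1/4$, the right-hand side of \eqref{eq:power} is therefore non-positive. If $g\ge1/b$, it is at most $2bg^3\le2b^2\phi$. In the remaining case, $\sigma<1/4$ and $0<g<1/b$, we have $\abs{Tx}\ge1/2$. Since $\abs{Sv}^2\ge(1-\sigma)\abs v^2$ for $v\in T$,
\[
\abs{S\nabla g}\ge\sqrt3\,\abs{Tx}-2b\mu\ge1/2,
\]
and \eqref{eq:power} is at most $2bg^3-3g^2\le0$. Thus $\partial_t\phi-S\cdot\nabla^2\phi\le2b^2\phi$ throughout the slab. Gronwall's inequality gives
\begin{equation}\label{eq:mass}
\int(R(t)^2-\abs x^2)_+^4\,d\wt{V_t}\le\wt{V_t}(\phi(\cdot,t))\le C(n)\qquad(0\le t\le1).
\end{equation}

\emph{Step 2: compactness.} If the lemma fails, there are counterexamples $V^k_t$ with $\mu\to0$, which we rotate so that $T$ is fixed. By \eqref{eq:mass}, a subsequence converges on each cylinder $U_{R(\tau)}\times[\tau,1]$, with $\tau\in[0,1)$ rational, to a Brakke flow $W_t$ supported in $T$. By \ref{V4}, for almost every $t$ we have $\wt{W_t}=\theta(t)\haus^n\lfloor_T$ in $U_{R(t)}$ with $\theta(t)$ an integer, and $h=0$. So $\wt{W_t}$ is non-increasing in $t$ on each cylinder. In particular,
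\[
\tfrac45\,\omega_n\theta(t)\le\wt{W_0}(U_{\rho_0})\le\tfrac32\omega_n,
\]
and hence $\theta(t)\le1$. Since $R(1)>4$, it follows that $\wt{W_1}\le\haus^n\lfloor_T$ in $U_4$. The balls on which the conclusion fails subconverge to a closed ball in $U_4$, in which $\wt{W_1}$ has mass ratio at least $1+\eta$. This is a contradiction.
\end{proof}

\section{Comparison principles}\label{sec:comparison}

The first two lemmas are forms of the well-known maximum principle for Brakke flows; compare \cite{Ilm94,AS96}. We prove the versions that we need.

\begin{lemma}\label{lem:max}
Let $X$ be the track of a Brakke flow $\{V_t\}_{t\ge0}$ in $U$, and let $(x_0,t_0)\in X$ with $x_0\in U$ and $t_0>0$. Suppose that $f$ is smooth, that $f=0$ and $\nabla f\ne0$ at $(x_0,t_0)$, and that $f\le0$ on $X\cap\{t\le t_0\}$ near this point. Then $\partial_tf\ge(\nabla f)^\perp\cdot\nabla^2f$ at $(x_0,t_0)$, where $(\nabla f)^\perp$ is the plane normal to $\nabla f$.
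\end{lemma}

\begin{proof}
Suppose not, and subtract $\abs{x-x_0}^4+(t-t_0)^2$ from $f$. On a small closed cylinder $Q$ centred at $(x_0,t_0)$ there are $c,C>0$ such that $\partial_tf-S\cdot\nabla^2f$ is at most $C$ for all $S$, and is non-positive if $\abs{S\nabla f}\le c$.

Choose $0<\sigma<c^2/C$ so that $f<-\sigma$ at the points of $X\cap\{t\le t_0\}$ on the parabolic boundary of $Q$. Since $X$ is closed, this persists up to some time $t_1>t_0$, and we may also arrange that $f\le\sigma$ on $X\cap Q\cap\{t\le t_1\}$. On this set, \eqref{eq:power} is non-positive for $\phi=(f+\sigma)_+^3$. By \eqref{eq:brakke}, the integral of $\phi$ vanishes at all these times. This contradicts $(x_0,t_0)\in X$ and $\phi(x_0,t_0)>0$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $X$ be the track of a flow with fixed boundary in $U$. Let $K(t)$, $t_1\le t\le t_2$, be closed sets such that $\dist(x,K(t))$ is continuous in $(x,t)$ and $K(t_1)\cap X(t_1)=\emptyset$. Suppose that there is $a_0>0$ with the following property. Whenever $x\in X(t)$ and $y\in K(t)$ satisfy
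\[
0<\abs{x-y}=\dist(X(t),K(t))<a_0,
\]
we have $x\in U$, and near $(y,t)$ the family $K$ contains a smooth MCF of hypersurfaces passing through $(y,t)$. Then $K(t)\cap X(t)=\emptyset$ for all $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
Let $a(t)=\eps e^{-t}$, where $0<\eps<\min\{a_0,\dist(X(t_1),K(t_1))\}$. The distance between $X(t)$ and $K(t)$ is lower semicontinuous. If the conclusion fails, there is thus a first time $t_0>t_1$ at which it is at most $a(t_0)$. Every point of $X(t_0)$ is a limit of points of $X$ at earlier times: in $U$ by sphere comparison, and on $\partial U$ because the boundary is fixed. So the distance equals $a(t_0)$.

Let $x_0,y_0$ realize it, and put $\nu=(x_0-y_0)/a(t_0)$. Let $u(\cdot,t)$ be the signed distance from the smooth MCF through $(y_0,t_0)$, with $\nabla u(y_0,t_0)=\nu$, and set
\[
f(x,t)=-u(x-a(t)\nu,t).
\]
If $f(x,t)>0$ at a point near $(x_0,t_0)$, then $x-\alpha\nu\in K(t)$ for some $0<\alpha<a(t)$. Hence $f\le0$ on $X\cap\{t\le t_0\}$ near $(x_0,t_0)$. The MCF equation gives $\partial_tf-\nu^\perp\cdot\nabla^2f=a'(t_0)<0$ at that point, contradicting Lemma~\ref{lem:max}.
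\end{proof}

The hole that we move along a ray has radius $\rho$ and advances by $\rho$ in time $\rho^2$. To cover a unit distance it needs flatness at scale $\rho$ for a time of order $\rho$. The next lemma provides this.

\begin{lemma}\label{lem:sheet}
Let $\C$ be a stationary integral cone which does not have multiplicity one, and let $\Sigma=\spt\wt\C$. There are a unit vector $y$ with $\Theta(\C,y)\ge2$, a plane $T$, and $\rho\in(0,1/10)$ such that the following hold with $\gamma=\mu_1\rho/8$.
\begin{enumerate}
\item\label{S1} We have $\abs{T^\perp(x-y)}\le\gamma/8$ on $\Sigma\cap U_{4\rho}(y)$, and $\dist(\cdot,\Sigma)\le\gamma/2$ on $(y+T)\cap U_{3\rho}(y)$.
\item\label{S2} If $\{V_t\}_{0\le t\le2\rho}$ is a Brakke flow in $U_2$ with $\dist(\cdot,\Sigma)\le\gamma$ on $\spt\wt{V_0}$, then $\abs{T^\perp(x-y)}\le\mu_1\rho$ on $\spt\wt{V_t}\cap U_{6\rho}(y)$ for all $t\in[0,2\rho]$.
\end{enumerate}
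\end{lemma}

\begin{proof}
Choose a point $y\ne0$ of density at least two at which Theorem~\ref{thm:BDF} holds, and dilate so that $\abs y=1$. If $x\in\Sigma\cap U_r(y)$ has distance $\ell$ from $M$, then \ref{V1} gives
\[
\omega_n(\ell/2)^{n+2}\le\int_{U_{2r}(y)}\dist(\cdot,M)^2\,d\wt\C,
\]
so $\ell=o(r^2)$. Let $T=T_yM$, with unit normal $e$, and write $x-y=x'+ze$ with $x'\in T$. There is then a quadratic form $q$ on $T$ such that
\[
z=q(x')+o(\abs{x-y}^2)\quad\text{on }\Sigma.
\]
The tangent cones of $\C$ at $y$ are supported in $T$, hence are multiples of $T$. So \ref{S1} holds for all small $\rho$. Lemma~\ref{lem:max}, applied to the constant flow $\C$ and the functions $\pm(z-q(x'))-\eps\abs{x-y}^2$ for every $\eps>0$, shows that $\tr\nabla^2q=0$.

Now fix $\eps=\mu_1/(16n)$, let $b$ be the operator norm of $\nabla^2q$, and put
\[
f_\pm=\pm(z-q(x'))+bz^2-2\eps\abs{x-y}^2.
\]
If $S$ has unit normal $\nu$, then $\abs{S\cdot\nabla^2q}=\abs{\nabla^2q(T\nu,T\nu)}\le b\abs{Se}^2$, because $\nabla^2q$ is trace-free. Hence
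\begin{equation}\label{eq:subharm}
S\cdot\nabla^2f_\pm\ge-4n\eps\quad\text{for every }S.
\end{equation}
Choose $\delta\in(0,1/4)$ such that $\abs{\nabla f_\pm}\le2$ in $U_{2\delta}(y)$ and $f_\pm\le-\eps\abs{x-y}^2$ on $\Sigma\cap U_{2\delta}(y)$.

Consider a flow as in \ref{S2}, with $\rho$ small compared with $\delta$. By sphere comparison, its track in $\clos U_\delta(y)$ stays within $\gamma+\sqrt{4n\rho}$ of $\Sigma$. Thus, for $\rho$ small, $f_\pm<0$ on the part of the track in $\partial U_\delta(y)$. Also $f_\pm\le2\gamma$ on $\spt\wt{V_0}\cap U_\delta(y)$. Apply \eqref{eq:brakke} in $U_\delta(y)$ to $(f_\pm-2\gamma-4n\eps t)_+^3$. By \eqref{eq:power} and \eqref{eq:subharm}, the integrand is non-positive. Therefore
\[
f_\pm\le2\gamma+8n\eps\rho=\tfrac34\mu_1\rho\quad\text{on }\spt\wt{V_t}\cap U_\delta(y).
\]
In $U_{6\rho}(y)$ this gives $\abs z\le\frac34\mu_1\rho+C\rho^2$, with $C$ independent of $\rho$. This proves \ref{S2} for small $\rho$.
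\end{proof}

\section{Self-expanding barriers}\label{sec:barriers}

Let $w(x)=e^{\abs x^2/4}$ and $P_w(F)=\int_{\partial^*F}w\,d\haus^n$. An \emph{obstacle} is a non-empty finite union $O$ of closed balls in $U_1$. A \emph{hull} of $O$ is a minimizer $F$ of $P_w$ among the sets with $O\subset F\subset\clos U_1$. It exists by the direct method.

The field $wx/\abs x$ has positive divergence, so intersecting a bounded set with $U_1$ does not increase $P_w$. Hence $F$ minimizes among all bounded sets containing $O$. In particular, it is outward minimizing for $P_w$, and locally minimizing outside $O$. We replace $F$ by the support of $\leb^{n+1}\lfloor_F$, which is compact and contains $O$. Then \eqref{eq:density} holds for $r\le1$ at each point of $\clos U_1$ which is not interior to $F$.

A point of $\partial F\setminus O$ that is touched from outside by a ball is regular, by \ref{V2}, \ref{V3} and minimality. Near it, $\partial F$ has mean curvature vector $x^\perp/2$, so the corresponding piece of $\sqrt t\,\partial F$ is a smooth MCF.

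\begin{lemma}\label{lem:barrier}
Let $N=2$, and suppose that
\begin{equation}\label{eq:R}
\text{every point of $\Gamma_0$ on the boundary of an open ball disjoint from $\Gamma_0$ is regular.}
\end{equation}
Let $X^j$ be the tracks for the sequence in Lemma~\ref{lem:outer}, and let $F$ be a hull of an obstacle $O$. Suppose that $0<\lambda_1<\lambda_2$, that $\clos U_{\lambda_2}\subset U^j$, and that $\lambda O\subset E_{0,1}$ for all $\lambda\in[\lambda_1,\lambda_2]$. Then, for $t_1\ge0$,
\[
X^j(t_1)\cap\lambda_1F=\emptyset\quad\Longrightarrow\quad X^j(t_1+\lambda_2^2-\lambda_1^2)\cap\lambda_2F=\emptyset.
\]
\end{lemma}

\begin{proof}
First apply Lemma~\ref{lem:avoid} in $U^j$ with $K(t)=\clos E_{0,1}$ and $a_0=s_j$. The sets $X^j(0)$ and $\partial\Gamma^j$ lie at distance $s_j$ from $K$, and $s_j<\dist(U^j,\partial U)$. So a pair $x,y$ as in that lemma has $x\in U^j$ and $y\in\Gamma_0$, and $y$ is regular by \eqref{eq:R}. We conclude that $X^j(t)$ never meets $E_{0,1}$.

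Next apply the lemma with $K(t)=\lambda(t)F$, where $\lambda(t)^2=\lambda_1^2+t-t_1$. Take $a_0$ smaller than $\dist(U_{\lambda_2},\partial U^j)$ and than the distance from the compact set $\bigcup_\lambda\lambda O$ to the complement of $E_{0,1}$. Then $x\in U^j$ and, by the first step, $y\notin\lambda(t)O$. So $\partial K$ is a smooth MCF near $(y,t)$, as required.
\end{proof}

A \emph{two-phase cone} is a stationary cone $\C$ of multiplicity one, together with disjoint open cones $A_1,A_2$ whose union is the complement of $\spt\wt\C$, such that $A_1$ and $A_2$ lie on opposite sides of each regular point. Then $P(A_1;\cdot)=\wt\C$ and $\partial A_1=\spt\wt\C$.

Suppose that stationary two-phase interfaces converge to a cone $\C$ of multiplicity one. By \ref{V1} and a diagonal argument, along a subsequence each component of the complement of $\spt\wt\C$ receives a label $i$, such that its compact subsets eventually lie in phase $i$. By \ref{V2}, these labels make $\C$ a two-phase cone.

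\begin{lemma}\label{lem:hull}
Let $(\C,A_1,A_2)$ be a two-phase cone. If $A_1$ is not outward minimizing, then some obstacle $O\subset A_1$ has a hull with an interior point on $\spt\wt\C$.
\end{lemma}

\begin{proof}
Take a compactly supported enlargement of $A_1$ with smaller perimeter, and dilate it so that the change takes place where $w$ is close to $1$. Intersecting with $U_1$, we obtain a set $H$ with
\[
A_1\cap U_1\subset H\subset U_1,\qquad P_w(H)<P_w(A_1\cap U_1).
\]
Let the obstacles $O_k$ increase to $A_1\cap U_1$, and let $F_k$ be hulls. Then $P_w(F_k)\le P_w(H)$.

Suppose that no $F_k$ has an interior point on $\spt\wt\C$. A point at which $F_k$ has density one is interior, by \eqref{eq:density}, so it lies in $A_1$ or in $A_2$. There $F_k\cap A_1$ has density one or zero. Thus the essential boundary of $F_k\cap A_1$ is contained in that of $F_k$, and $P_w(F_k\cap A_1)\le P_w(H)$. But $F_k\cap A_1\to A_1\cap U_1$ in $L^1$, contradicting lower semicontinuity.
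\end{proof}

In low dimensions the hull can be made to cover the vertex. The proof is a dimension reduction in the manner of Federer.

\begin{lemma}\label{lem:vertex}
Let $n\le6$. Let $(\C,A_1,A_2)$ be a two-phase cone which is not a plane, and whose iterated tangent cones all have multiplicity one. Then:
\begin{enumerate}
\item\label{H1} the only outward minimizing set containing $A_1$ is $\R^{n+1}$, up to a null set;
\item\label{H2} some obstacle $O\subset A_1$ has a hull containing $0$ in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{H1} By closure under intersections and limits, there is a smallest outward minimizing set $F\supset A_1$. It is invariant under the dilations and translations that preserve $A_1$.

We first show that $F$ minimizes perimeter among compact perturbations containing $A_1$. Let $H$ minimize among those supported in a given closed ball. By \eqref{eq:submod}, we may replace $H$ by $H\cap F$. For any compactly supported enlargement $H'$ of $H$ we then have $P(H')\ge P(H'\cap F)\ge P(H)$. So $H$ is outward minimizing, and $H=F$.

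Suppose that $F\ne\R^{n+1}$. It suffices to show that $F$ lies in a half-space, for then $\C$ is a plane by \ref{V3}. We argue by induction on $n$. If $n=1$, the complement of $F$ consists of finitely many sectors. Each has angle at least $\pi$, since otherwise adding its tip to $F$ would shorten the boundary.

Let $n\ge2$, let $\Sigma$ be the support of $P(F;\cdot)$, and take $y\in\Sigma\setminus\{0\}$. If $y\in\spt\wt\C$, blow up at $y$. We obtain a two-phase cone $(\C'\times\R,A_1'\times\R,A_2'\times\R)$, and an outward minimizing set containing $A_1'\times\R$ which by \eqref{eq:density} is not the whole space. The smallest such set is a cylinder, and its cross-section is outward minimizing. By induction $\C'$ is a plane, so $y$ is a regular point of $\C$.

Thus, whether or not $y\in\spt\wt\C$, the set $A_1$ minimizes perimeter in a small ball about $y$. For a competitor $H$ to $F$ in that ball, \eqref{eq:submod} gives $P(H)\ge P(H\cup A_1)\ge P(F)$. So $F$ is minimizing there, and $\Sigma$ is smooth near $y$ because $n\le6$. Hence $\Sigma$ is a minimal cone, smooth away from $0$. It is stable, since it minimizes on one side. By Simons' theorem \cite{Sms68} it is a plane, and $F$ is a half-space.

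\ref{H2} Let the obstacles $O_k$ increase to $A_1\cap U_1$, and suppose that $0$ is interior to none of their hulls. A subsequence of the hulls converges to a set containing $A_1\cap U_1$ which is outward minimizing for $P_w$ and satisfies \eqref{eq:density} at $0$ for $r\le1$. Any blow-up limit of this set at $0$ contradicts \ref{H1}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We begin with the flat case, which is also used for two phases.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Put $L=\max\{30,(3+8n)/\mu_1\}$. If $x\in\Gamma_0\cap U_R$ and $\ell=\abs{T^\perp x}$, then \ref{V1} gives
\[
\omega_n(\ell/2)^{n+2}\le\int_{U_{2R}}\abs{T^\perp\xi}^2\,d\wt{V_0}(\xi).
\]
So, if $\mu_0(n)$ is small, there is $R_*>0$ with $U_{R_*}\subset\subset U$ such that for each $R\le R_*$ some plane $T_R$ satisfies
\[
\Gamma_0\cap U_R\subset\{\abs{T_R^\perp x}\le L^{-3}R\}.
\]
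For large $j$, let $\eps=2^{-j}$. Let $\Gamma^j$ be given by Lemma~\ref{lem:nucleation} with $y=0$, $r=\eps$, $a=2\eps/L$ and $T=T_{L^2\eps}$.

Put $r_k=2^k\eps$ and $t_k=\sum_{i<k}r_i^2$, so that $t_{k+1}\le\frac43r_k^2$. Fix $k$ with $Lr_k\le R_*$, and write $r=r_k$. Take $T=T_{L^2\eps}$ if $r\le L\eps$, and $T=T_{Lr}$ otherwise. The cylinder of Lemma~\ref{lem:nucleation} lies in $U_{3\eps}$, so in both cases
\[
\Gamma^j\cap U_{Lr}\subset\{\abs{T^\perp x}\le3r/L\}.
\]
Consider the balls of radius $Lr/3$ that touch this slab from outside at points with $\abs{Tx}\le6r$. They lie in $U_{Lr}$. In sphere comparison, their radii decrease by at most $8nr/L$ up to time $\frac43r^2$. Therefore
\[
\spt\wt{V^j_t}\cap U_{6r}\subset\{\abs{T^\perp x}\le\mu_1r\}\quad\text{for }t\le t_{k+1}.
\]
Lemma~\ref{lem:holes} and induction on $k$ now give $\wt{V^j_{t_k}}(U_{r_k})\le(1+\eta)\omega_nr_k^n$ whenever $Lr_k\le R_*$.

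On the other hand, $\Theta(V_0,0)>1+\eta$ by \ref{V2}, and $\wt{V_0}(U_r)\ge\Theta(V_0,0)\omega_nr^n$. Each small dyadic radius $r$ equals some $r_k$ for every large $j$, and then $t_k\le r^2$. Proposition~\ref{prop:criterion} applies with $B=U_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{M1}]
Take $\Sigma,y,T,\rho,\gamma$ from Lemma~\ref{lem:sheet}. Let $\mathcal N$ consist of the cones $W$ such that
\begin{equation}\label{eq:nbhd}
\dist(\cdot,\Sigma)<\gamma/8\ \text{ on }\spt\wt W\cap\clos U_2,\qquad\wt W(U_\rho(y))>\tfrac32\omega_n\rho^n.
\end{equation}
By \ref{V1}, these conditions hold for $\C$ and are open among stationary integral varifolds. So if $\VarTan(V_0,0)\subset\mathcal N$, there is $R_*>0$ with $U_{3R_*}\subset U$ such that the varifold of $R^{-1}\Gamma_0$ satisfies \eqref{eq:nbhd} for all $R\le R_*$.

For large $j$ and $k\ge0$, put
\[
R_k=(1+\rho)^{k-j},\qquad y_k=R_ky,\qquad r_k=\rho R_k,\qquad t_k=\sum_{i<k}r_i^2.
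\]
Then $\abs{y_{k+1}-y_k}=r_k$ and $r_k\le r_{k+1}\le2r_k$. Summing the geometric series gives $t_{k+1}\le2\rho R_k^2$.

By \eqref{eq:nbhd} and Lemma~\ref{lem:sheet}\ref{S1}, we can apply Lemma~\ref{lem:nucleation} with centre $y_0$, radius $r_0$, plane $T$ and $a=\gamma R_0/2$. Call the result $\Gamma^j$. The cylinder lies within $\gamma R_0$ of $\Sigma$, again by Lemma~\ref{lem:sheet}\ref{S1}. As $\Sigma$ is a cone, $R_k^{-1}\Gamma^j\cap U_2$ lies within $\gamma$ of $\Sigma$ whenever $R_k\le R_*$. Lemma~\ref{lem:sheet}\ref{S2}, applied to the flow rescaled parabolically by $R_k$, gives
\[
\spt\wt{V^j_t}\cap U_{6r_k}(y_k)\subset\{\abs{T^\perp(x-y_k)}\le\mu_1r_k\}\quad\text{for }t\le t_{k+1}.
\]
By Lemma~\ref{lem:holes}, induction on $k$, and \eqref{eq:nbhd},
\[
\wt{V^j_{t_k}}(U_{r_k}(y_k))\le\tfrac32\omega_nr_k^n<\wt{V_0}(U_{r_k}(y_k))\quad\text{whenever }R_k\le R_*.
\]
For a fixed large $m$ and $k=j-m$, the ball does not depend on $j$, and $t_k\le(1+\rho)^{-2m}$. Proposition~\ref{prop:criterion} completes the proof.
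\end{proof}

If \eqref{eq:R} fails at some point, then by \ref{V3} all tangent cones there are supported in one plane, and by \ref{V2} the density exceeds one. Theorem~\ref{thm:flat} applies at that point. \emph{Hence every dynamically stable $\Gamma_0$ satisfies \eqref{eq:R}.} Note also that the flows of Lemma~\ref{lem:outer} satisfy
\begin{equation}\label{eq:seed}
X^j(0)\cap\clos U_\lambda=\emptyset\quad\text{for }\lambda<s_j,
\end{equation}
because $0\in\clos E_{0,1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{M2}]
By \ref{M1}, we may assume that $\C$ has multiplicity one. Suppose that no neighbourhood has the stated property. Then there are dynamically stable two-phase interfaces $\Gamma_{0,k}$ and radii $R_k$ such that $R^{-1}\Gamma_{0,k}\to\C$ as varifolds when $k\to\infty$, uniformly in $R\in(0,R_k]$. Along a subsequence, the phases of $R_k^{-1}\Gamma_{0,k}$ make $\C$ a two-phase cone $(\C,A_1,A_2)$.

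Since $\C$ is not area-minimizing, some compact perturbation $H$ of $A_1$ has smaller perimeter. By \eqref{eq:submod}, so does $H\cup A_1$ or $H\cap A_1$. After exchanging the labels if necessary, $A_1$ is therefore not outward minimizing. Lemma~\ref{lem:hull} gives an obstacle $O\subset A_1$, a hull $F$, and an open ball $B\subset F$ centred on $\spt\wt\C$.

Fix a large $k$ and write $\Gamma_0=\Gamma_{0,k}$. By \ref{V1}, for all $R\le R_k$ the set $RO$ misses $\Gamma_0$ and $\wt{V_0}(RB)>0$. Since $R_kO\subset E_{0,1}$, continuity in $R$ gives $RO\subset E_{0,1}$ for all $R\le R_k$.

Let $R$ be small. Apply Lemma~\ref{lem:barrier} with $t_1=0$, $\lambda_2=R$ and $\lambda_1<\min\{s_j,R\}$, as \eqref{eq:seed} permits. We obtain $\wt{V^j_{t_j}}(RB)=0$ at the time $t_j=R^2-\lambda_1^2$. By Proposition~\ref{prop:criterion}, $\Gamma_0$ is dynamically unstable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{M3}]
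Assumption~\ref{asm} holds because $\spt\wt\C$ is the common boundary of two open cones and is regular almost everywhere. We use Wang's extension of the Hardt--Simon foliation \cite[Theorem~1.1]{Wan24}: each open side of an area-minimizing hypercone is foliated by the dilations of a smooth minimal hypersurface that is properly embedded in $\R^{n+1}$.

Let $\{V_t\}$ be a flow from $\Gamma_0$ with fixed boundary. Each leaf has positive distance from $\clos\Gamma_0$, so by Lemma~\ref{lem:avoid} the track never meets it. Thus $\spt\wt{V_t}\subset\Gamma_0$ for all $t$. The singular set of $\C$ is $\haus^n$-null. By \ref{V4}, for almost every $t$ the multiplicity of $V_t$ is constant on each component of the regular part, and $h=0$. So $\wt{V_t}$ is non-increasing in $t$, and these multiplicities are at most one.

Each component reaches $\partial U_1$ at a regular point of $\C$. Since the boundary is fixed, none of the multiplicities is zero. Hence $\wt{V_t}=\wt{V_0}$ for almost every $t$, and by monotonicity for every $t$.
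\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
We may assume \eqref{eq:R}. Call a radius $R$ \emph{$k$-good} if there are $\Lambda\in[1,k]$ and an obstacle $O$ with a hull $F$ such that
\[
\clos U_{1/\Lambda}\subset F,\qquad\lambda O\subset E_{0,1}\quad\text{for }R\le\lambda\le2\Lambda R.
\]
We claim that, for some $k$, all $R\le1/k$ are $k$-good. Otherwise choose radii $R_k\le1/k$ which are not $k$-good. A subsequence of $R_k^{-1}\Gamma_0$ converges to a two-phase cone, which is not a plane because $0$ is singular. Lemma~\ref{lem:vertex}\ref{H2} provides $O$, $F$ and $\Lambda$. The compact set $\bigcup_{1\le\lambda\le2\Lambda}\lambda O\subset A_1$ lies in $R_k^{-1}E_{0,1}$ for large $k$. So $R_k$ is $k$-good, a contradiction.

Fix such a $k$, and let $R$ be small. If $X^j(t)$ misses $\clos U_R$, then Lemma~\ref{lem:barrier}, with $\lambda_1=R$ and $\lambda_2=2\Lambda R$, shows that $X^j(t')$ misses $\clos U_{2R}$ for some $t'\le t+4k^2R^2$. Start from \eqref{eq:seed} and iterate. For every small dyadic $R$ and every large $j$, we obtain a time $t_j\le2k^2R^2$ with $\wt{V^j_{t_j}}(U_R)=0$. Proposition~\ref{prop:criterion} applies with $B=U_R$.
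\end{proof}

\end{document}
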